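\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rl}{\underline{r}}
\newcommand{\ru}{\overline{r}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp regret asymptotics for degenerate network revenue management based on moderate deviations}
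\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study network revenue management with finitely many consumption vectors and continuously distributed rewards, without any non-degeneracy assumption. The optimal regret over $T$ periods is known to be $O(\log^2T)$, and this order is known to be attained by one family of single-resource examples. We prove that for every network the optimal regret is $(K+o(1))\log^2T$, where $K$ is a Gaussian average of explicit quadratic programs. If $K=0$, the regret is $O(\log T)$. Which case occurs is decided by the supports of the optimal dual prices, and non-uniqueness of the prices is not enough to force the larger order. For a single resource, including the multi-secretary problem with a gap, we also find the next term. It is of order $(\log T)^{4/3}$, and its coefficient involves the first zero of the Airy function.
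\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine how fast the optimal regret grows in network revenue management when the fluid problem is allowed to be degenerate. A decision maker holds a vector $B\in[0,\infty)^d$ of resources and sees $T$ independent requests with a common known law, one at a time. We number the requests backwards, so that $(a_n,r_n)$ arrives when $n$ periods remain. Accepting it consumes $a_n\in[0,\infty)^d$ and earns $r_n\geq0$. Decisions $x_n\in\{0,1\}$ are immediate and final, and the total consumption may not exceed $B$. Let $V_T(B)$ be the largest expected reward of an online policy. The hindsight optimum and the optimal regret are
\begin{equation}\label{E:regret}
\OPT_T(B)=\max\Big\{\sum_{n\leq T}r_nx_n:\ \sum_{n\leq T}a_nx_n\leq B,\ x\in[0,1]^T\Big\},\qquad
\Reg_T(B)=\E\,\OPT_T(B)-V_T(B).
\end{equation}
A basic solution has at most $d$ fractional coordinates, so an integer benchmark changes the regret only by $O(1)$. The case $d=1$, $a_n=1$ is the multi-secretary problem.

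If the law of $(a_n,r_n)$ has finite support, then the regret is bounded \cite{AG,BW,VB}. For continuous rewards it can be of order $\log T$ \cite{Lueker,Bray}, and logarithmic or nearly logarithmic upper bounds hold under non-degeneracy assumptions on the fluid problem \cite{LY,Bray}. Chen and Wang \cite{CW} weaken those assumptions for the re-solving heuristic and point to uniqueness of the fluid dual price as the essential one. Uniqueness can fail in ordinary situations, for example when capacity is set equal to expected demand.

Without it, the best general result is the bound $O(\log^2T)$. It was proved by Besbes, Kanoria and Kumar \cite{BKK} for the multi-secretary problem with gaps in the support, and by Jiang, Ma and Zhang \cite{JMZ} for networks with finitely many consumption vectors. Zhang \cite{Zhang} recently showed that the second logarithm cannot always be removed: the regret is $\Omega(\log^2T)$ for a multi-secretary problem with two separated uniform distributions at the critical capacity. These results leave open which networks have regret of order $\log^2T$ and whether orders strictly between $\log T$ and $\log^2T$ occur. To our knowledge, convergence of $\Reg_T/\log^2T$ was not known even in Zhang's example.

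We answer these questions in the model of \cite{JMZ}, with continuous densities and capacities $B_T=Tb+\sqrt T\zeta+O(1)$. Theorem \ref{T:main} gives an explicit $K\geq0$ such that
\[
\Reg_T(B_T)=(K+o(1))\log^2T,\qquad\text{and}\qquad \Reg_T(B_T)=O(\log T)\quad\text{if }K=0.
\]
When the fluctuations of consumption have an invertible covariance, $K>0$ exactly when the polytope of optimal dual prices has two distinct vertices with nested supports. For one resource, Theorem \ref{T:airy} refines this to
\[
\Reg_T(B_T)=K\big(\log^2T+3\cdot2^{1/3}\,\omega\,(\log T)^{4/3}\big)+O(\log T\log\log T),
\]
where $-\omega=-2.338\ldots$ is the first zero of the Airy function.

The mechanism is as follows. Fluctuations of order $\sqrt T$ decide early on which optimal dual price is the right one in hindsight. The policy must then use up its surplus, at a quadratic cost, without letting the remaining demand reverse that decision. With $n$ periods left a reversal costs about $\sqrt n$, so its probability must be about $n^{-1/2}$ or less. This is a moderate deviations constraint, and it forces a safety stock of order $\sqrt{n\log n}$. Releasing the stock costs a multiple of $(\log n)/n$ per period, unless the stock can be held in resources whose price is zero.

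Several ingredients come from earlier work. Buffers of order $\sqrt{n\log n}$ appear in the policies of \cite{BKK,JMZ}, and \cite{Zhang} builds subsolutions of the Bellman recursion on the same scale. Our feedback rule uses the re-solving martingale of Jasin and Kumar \cite{JK}, and we split the regret at a stopping time as in \cite{VB,JMZ}. Section \ref{S:Airy} uses Fleming's logarithmic transformation \cite{Fleming}. The role of the Airy function for Brownian motion near a curved barrier is classical \cite{Groeneboom,FS}. The new elements are a lower bound through time-dependent prices that loses no constant, an opening phase that finds the hindsight price at cost $O(\log T)$, and a matching subsolution and supersolution for the second order term.

Section \ref{S:Prelim} sets up the model and collects preliminary estimates. Section \ref{S:Main} contains the theorem for networks and its proof. Section \ref{S:Airy} treats the second order term, and Section \ref{S:Examples} computes three examples. Appendix \ref{S:Appendix} records two standard facts.

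\section{Related regret bounds and preliminaries on dual prices}\label{S:Prelim}

\subsection{Notation and assumptions}
The letters $c,C$ denote positive constants that may change from line to line. They never depend on the time or on the current capacity. We write $m_n=\sqrt{n\log n}$.

\begin{condition}\label{C:model}
Each request has an observed type $j\in\{1,\dots,J\}$. Type $j$ consumes $a^j\in[0,\infty)^d$, and $\PP(\text{type }j,\ r\in dr)=f_j(r)\,dr$. The function $f_j$ is continuous and positive on an interval $[\rl_j,\ru_j]$ with $0\leq\rl_j<\ru_j<\infty$, and it vanishes elsewhere.
\end{condition}

Different types may have the same consumption vector, so supports with gaps are included. Fix $b\in(0,\infty)^d$. The fluid dual problem is to minimize the convex $C^1$ function
\[
\varphi(\mu)=b\cdot\mu+\E(r-a\cdot\mu)^+
\]
over $\mu\geq0$. Let $\Lambda$ be the compact set of minimizers. Pick $\lambda^\circ\in\Lambda$ and put
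\[
x^\circ=1_{\{r>a\cdot\lambda^\circ\}},\qquad s=b-\E[ax^\circ],\qquad \Sigma=\mathrm{Cov}(ax^\circ),\qquad |e|_\Sigma=\sqrt{e\cdot\Sigma e}.
\]
Since $s=\nabla\varphi(\lambda^\circ)$, we have $s\geq0$ and $s\cdot\lambda^\circ=0$. The loss of a decision $x$ at the price $\mu$ is
\[
\ell(\mu,x)=(r-a\cdot\mu)^+-(r-a\cdot\mu)x\geq0.
\]
We have $\varphi(\mu)=\E[rx^\circ]+s\cdot\mu+\E\,\ell(\mu,x^\circ)$, and therefore
\begin{equation}\label{E:Lambda}
\Lambda=\{\mu\geq0:\ s\cdot\mu=0,\ a^j\cdot\mu\in I_j\text{ for all }j\}.
\end{equation}
Here $I_j=(-\infty,\rl_j]$ if $a^j\cdot\lambda^\circ\leq\rl_j$, $I_j=[\ru_j,\infty)$ if $a^j\cdot\lambda^\circ\geq\ru_j$, and $I_j=\{a^j\cdot\lambda^\circ\}$ otherwise. So $\Lambda$ is a polytope. Moreover $s$, $\Sigma$ and, almost surely, $x^\circ$ do not depend on $\lambda^\circ$. We denote the set of vertices of $\Lambda$ by $\cV$.

\begin{condition}\label{C:capacity}
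The initial capacity is $B_T=Tb+\sqrt T\zeta+O(1)$ for a fixed $\zeta\in\ran\Sigma$.
\end{condition}

The choice $\zeta=0$ is always allowed. By Lemma \ref{L:lipschitz} we may drop the $O(1)$ term, and we do so in all proofs.

For a nonempty face $F$ of $\Lambda$, possibly $\Lambda$ itself, fix a point $\lambda_F$ in its relative interior and write $\supp F=\supp\lambda_F$. For $z\in\R^d$ let $F(z)$ be the face on which $\mu\cdot z$ is minimal. The normal cone of $F$ is
\[
\cN_F=\{z:\ (\mu-\lambda_F)\cdot z\geq0\text{ for all }\mu\in\cV\}=\{z:\ F\subset F(z)\}.
\]
Its elements are orthogonal to $F-F$. Call type $j$ \emph{marginal} for $F$ if $\theta_j:=a^j\cdot\lambda_F\in[\rl_j,\ru_j]$. Then $\theta_j$ is an endpoint of $I_j$, so $a^j\cdot\mu=\theta_j$ for all $\mu\in F$. Call a pair $(w,y)\in\R^J\times\R^d$ \emph{admissible} for $F$ if
\begin{itemize}
\item $w_j=0$ when $j$ is not marginal, $w_j\leq0$ when $\theta_j=\rl_j$, and $w_j\geq0$ when $\theta_j=\ru_j$;
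\item $y_i=0$ when $i\in\supp F$, and $y_i\geq0$ when $s_i=0$.
\end{itemize}
The number $w_j$ will be a change in the acceptance rate of type $j$, and $y$ a change in the rate at which resources are left unused. By \eqref{E:Lambda} and Farkas' lemma, $\cN_F$ is the set of vectors $\sum_jw_ja^j+y$ with $(w,y)$ admissible. For $z\in\cN_F$ define
\[
q_F(z)=\min\Big\{\sum_{j\text{ marginal}}\frac{w_j^2}{2f_j(\theta_j)}:\ (w,y)\text{ admissible},\ \sum_jw_ja^j+y=z\Big\}.
\]
The function $\sqrt{q_F}$ is subadditive and positively homogeneous. By Carath\'eodory's theorem for cones, $q_F(z)\leq C|z|^2$. Hence the minimizing pair satisfies $|w|+|y|\leq C|z|$.

For $z\in\ran\Sigma$ let $\gap(z)$ be the minimum of $|(\mu-\mu')\cdot z|$ over $\mu,\mu'\in\cV$ with $|\mu-\mu'|_\Sigma>0$, with $\min\emptyset=\infty$. Call $z\in\ran\Sigma$ \emph{generic} if $\gap(z)>0$, and set $\cF=\{F(z):z\text{ generic}\}$. If $z$ is generic and $F=F(z)$, then for every vertex $\mu$,
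\begin{equation}\label{E:generic}
\mu\in F\iff|\mu-\lambda_F|_\Sigma=0,\qquad\text{and}\qquad(\mu-\lambda_F)\cdot z\geq\gap(z)\ \text{ if }\mu\notin F.
\end{equation}
When $\Sigma$ is invertible, $\cF$ is simply the set of vertices.

\begin{definition}\label{D:K}
Let $F\in\cF$. A vector $z$ is \emph{safe} for $F$ if $(\mu-\lambda_F)\cdot z\geq|\mu-\lambda_F|_\Sigma$ for all $\mu\in\cV$. It is \emph{strictly safe} if, in addition, the inequality is strict for all $\mu\in\cV\setminus F$. With $\xi\sim N(0,\Sigma)$, set
\[
K_F=\tfrac18\min\{q_F(z):z\text{ safe for }F\},\qquad\gamma_F=\PP\big(F(\zeta+\xi)=F\big),\qquad K=\sum_{F\in\cF}\gamma_FK_F.
\]
\end{definition}

If $z_0$ is generic and $F(z_0)=F$, then large multiples of $z_0$ are safe. So $8K_F$ is the value of a feasible convex quadratic program in $(w,y)$, and it is attained at some $z^*$. For $\eta>0$ the vector $z^*+\eta z_0$ is strictly safe, and its cost tends to $8K_F$ as $\eta\downarrow0$. If $K_F=0$, then $2z^*$ is strictly safe by \eqref{E:generic} and has cost zero. The weights $\gamma_F$ are positive and sum to one.

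\subsection{Related regret bounds}
We use one result from the literature on regret. It is the main theorem of \cite{JMZ}, in which the capacities are arbitrary and types may share a consumption vector.

\begin{theorem}[Jiang, Ma and Zhang \cite{JMZ}]\label{T:JMZ}
Under Condition \ref{C:model}, $\Reg_n(B)\leq C\log^2n$ for all $n\geq2$ and all $B\geq0$.
\end{theorem}

\subsection{Generalities on losses and controls}
With $n$ periods left and capacity $B$, we call $D=B-nb$ the \emph{surplus}. Along a policy we write $B_n$ and $D_n$. Set
\[
S_n=\sum_{k\leq n}\big(a_kx_k^\circ-\E[ax^\circ]\big),\qquad X_n^\circ=\sqrt T\zeta-(S_T-S_n).
\]
Both vectors lie in $\ran\Sigma$ almost surely. When $n$ periods remain, $X_n^\circ$ is known and $S_n$ is independent of the past. The Berry--Esseen theorem gives
\begin{equation}\label{E:anti}
\PP\big(\gap(X_n^\circ)\leq h\big)\leq C(1+h)/\sqrt T,\qquad n\leq T/2,\ h\geq0.
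\end{equation}

By linear programming duality, $\OPT_n(B)=\min_{\mu\geq0}R_n(\mu,B)$, where
\begin{equation}\label{E:R}
R_n(\mu,B)=\mu\cdot B+\sum_{k\leq n}(r_k-a_k\cdot\mu)^+
=\sum_{k\leq n}r_kx_k^\circ+\mu\cdot(D-S_n)+ns\cdot\mu+\sum_{k\leq n}\ell_k(\mu,x_k^\circ).
\end{equation}
The last two terms vanish for $\mu\in\Lambda$. The minimum is attained in a fixed box $[0,C]^d$, because a larger value of $\mu_i$ already prices out every request that uses resource $i$.

We allow a policy to throw resources away, which does not change $V_n$. If it takes the decision $x_n$ and discards $o_n\geq0$, so that $B_{n-1}=B_n-a_nx_n-o_n$, then
\begin{equation}\label{E:step}
R_n(\mu,B_n)-r_nx_n-R_{n-1}(\mu,B_{n-1})=\ell_n(\mu,x_n)+\mu\cdot o_n\geq0.
\end{equation}

\begin{lemma}\label{L:hindsight}
There are random variables $Z_n\geq0$, depending only on the last $n$ requests, such that $\E Z_n\leq C$ and, for all $B\geq0$,
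\[
\min_{\mu\in\Lambda}R_n(\mu,B)-\OPT_n(B)\leq Z_n+C|D-S_n|^2/n.
\]
\end{lemma}

\begin{proof}
Let $\mu$ lie in the box and put $\rho_j=\dist(a^j\cdot\mu,I_j)\leq C$. If $\rho_j>0$, then $a^j\cdot\mu$ lies beyond an endpoint of $I_j$, and the support of $f_j$ contains an interval adjacent to that endpoint on the same side. For a small fixed $c_0$, each request of type $j$ whose reward lies on that side and within $c_0\rho_j$ of the endpoint has $\ell(\mu,x^\circ)\geq\rho_j/2$. Apply Chernoff's bound at dyadic values of $\rho_j$. Outside an event of probability $Ce^{-c\sqrt n}$, there are at least $cn\rho_j$ such requests, simultaneously for all $j$ and all $\mu$ with $\rho_j\geq n^{-1/2}$. Hoffman's error bound \cite{Hoffman} for the linear system \eqref{E:Lambda} says that $\dist(\mu,\Lambda)\leq C(s\cdot\mu+\sum_j\rho_j)$. Hence
\[
ns\cdot\mu+\sum_{k\leq n}\ell_k(\mu,x_k^\circ)\geq cn\dist(\mu,\Lambda)^2-C.
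\]
Comparing $\mu$ with its projection on $\Lambda$ in \eqref{E:R}, we get
\[
R_n(\mu,B)-\min_\Lambda R_n(\cdot,B)\geq cn\dist(\mu,\Lambda)^2-|D-S_n|\dist(\mu,\Lambda)-C\geq-C-C|D-S_n|^2/n.
\]
On the exceptional event we use $\min_\Lambda R_n\leq C(n+|D|)\leq Cn+C|D-S_n|^2/n$.
\end{proof}

For $F\in\cF$, the loss of the optimal policy at the fixed price $\lambda_F$ is
\[
W_n^F(B)=\E R_n(\lambda_F,B)-V_n(B)=\lambda_F\cdot D+n\varphi(\lambda_F)-V_n(B).
\]

\begin{lemma}\label{L:W}
Let $F\in\cF$, $n\geq2$ and $B\geq0$.
\begin{enumerate}[(i)]
\item $\Reg_n(B)\leq W_n^F(B)$.
\item $W_n^F(B)\geq\E\big((\mu-\lambda_F)\cdot(S_n-D)\big)^+$ for every $\mu\in\Lambda$.
\item If $D/m_n$ is safe for $F$, then $W_n^F(B)\leq C(\log^2n+|D|^2/n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $W_n^F=\Reg_n+\E[R_n(\lambda_F,B)-\OPT_n]$, and both terms are nonnegative. By \eqref{E:R},
\[
R_n(\lambda_F,B)-\min_\Lambda R_n(\cdot,B)=\max_{\mu\in\Lambda}(\mu-\lambda_F)\cdot(S_n-D).
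\]
This gives (i) and (ii). In (iii) the maximum is attained at a vertex, and its mean is bounded by Lemma \ref{L:tail} with $z=\sqrt{\log n}$. Now apply Lemma \ref{L:hindsight} and Theorem \ref{T:JMZ}.
\end{proof}

Our policies are built from the following one-period action.

\begin{definition}\label{D:control}
Let $F$ be any face, let $u\in\cN_F$ be small, and let $(w,y)$ attain $q_F(u)$. To \emph{apply the control $u$ at $F$} is to do the following. For each marginal type $j$, move the acceptance threshold from $\theta_j$ so that $\PP(\text{type }j,\ x=1)$ changes by $w_j$. Use $x^\circ$ for the other types. Discard $s+y$.
\end{definition}

The sign conditions make this possible for small $u$, and they give $s+y\geq0$. The action has three properties, which follow directly from the definitions and the continuity of $f_j$.
\begin{enumerate}
\item[(P1)] $D_{n-1}=D_n-u-(a_nx_n-\E[a_nx_n])$, where the mean is conditional on the past.
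\item[(P2)] For $\lambda\in F$ we have $\lambda\cdot(s+y)=0$, and $\ell(\lambda,x)$ does not depend on $\lambda\in F$. Its mean is $(1+o(1))q_F(u)$ as $u\to0$.
\item[(P3)] The vector $a(x-x^\circ)$ is orthogonal to $F-F$, and $\PP(x\neq x^\circ)\leq C|u|$.
\end{enumerate}

\section{Statement and proof of the main result}\label{S:Main}

\begin{theorem}\label{T:main}
Assume Conditions \ref{C:model} and \ref{C:capacity}, and let $K$ be as in Definition \ref{D:K}.
\begin{enumerate}[(i)]
\item $\Reg_T(B_T)/\log^2T\to K$ as $T\to\infty$.
\item If $K=0$, then $\Reg_T(B_T)=O(\log T)$.
\item $K>0$ if and only if there are $F\in\cF$ and $\mu\in\cV\setminus F$ with $\supp\mu\subset\supp F$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\Sigma$ is invertible, the condition in (iii) says that $\supp\mu\subset\supp\lambda$ for two distinct vertices $\mu,\lambda$ of $\Lambda$, equality of supports being allowed. If the dual price is unique, then $K=0$. The converse fails, as Section \ref{SS:network} shows. The order in (ii) cannot be lowered in general \cite{Lueker,Bray}.
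\end{remark}

The proof rests on three propositions, which we state now and prove in Sections \ref{SS:lower}--\ref{SS:opening}.

\begin{proposition}\label{P:lower}
For $F\in\cF$, we have $\inf_{B\geq0}W_N^F(B)\geq(K_F-o(1))\log^2N$ as $N\to\infty$.
\end{proposition}

\begin{proposition}\label{P:track}
Let $z$ be strictly safe for $F\in\cF$, and let $A_1<\infty$. Uniformly over capacities $B_N$ with $D_N-m_Nz\in\cN_F$ and $|D_N|\leq A_1m_N$,
\[
W_N^F(B_N)\leq\big(\tfrac18q_F(z)+o(1)\big)\log^2N.
\]
If $q_F(z)=0$, then $W_N^F(B_N)\leq C\log N$.
\end{proposition}

\begin{proposition}\label{P:opening}
For each $F\in\cF$ fix a strictly safe vector $z_F$. There is a constant $A_1$ and, for large $T$, there are a policy, a stopping time $N$ and disjoint events $\Omega_F$, $F\in\cF$, known when $N$ periods remain, such that
\begin{enumerate}[(i)]
\item on $\Omega_F$ we have $N\geq T^{3/4}/2$, $D_N-m_Nz_F\in\cN_F$ and $|D_N|\leq A_1m_N$;
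\item $\limsup_T\PP(\Omega_F)\leq\gamma_F$ and $\PP(\bigcup_F\Omega_F)\geq1-CT^{-1/9}$;
\item $\E\big[\OPT_T(B_T)-\sum_{n>N}r_nx_n-\OPT_N(B_N)\big]\leq C\log T$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
We begin with the lower bound. Put $n=\lceil T/\log^6T\rceil$ and
\[
E_F=\{F(X_n^\circ)=F,\ \gap(X_n^\circ)\geq\sqrt T/\log T\}.
\]
These events are disjoint, and $\PP(E_F)\to\gamma_F$ by the central limit theorem and \eqref{E:anti}. On $E_F$, by \eqref{E:generic}, the quantity
\[
R_T(\lambda_F,B_T)-\min_\Lambda R_T(\cdot,B_T)=\max_{\mu\in\cV}(\mu-\lambda_F)\cdot(S_n-X_n^\circ)
\]
is at most $C|S_n|$, and it vanishes unless $|S_n|\geq c\sqrt T/\log T$. That event has probability at most $C\exp(-c\log^4T)$. Together with Lemma \ref{L:hindsight}, this gives $\E[R_T(\lambda_F,B_T)-\OPT_T;E_F]\leq C$.

By \eqref{E:step}, the conditional mean of $R_T(\lambda_F,B_T)-\sum_kr_kx_k$, given the first $T-n$ periods, is at least $W_n^F(B_n)$. Since $\OPT_T-\sum_kr_kx_k\geq0$ on every path, we obtain
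\begin{equation}\label{E:reduction}
\Reg_T(B_T)\geq\sum_{F\in\cF}\PP(E_F)\inf_BW_n^F(B)-C.
\end{equation}
Proposition \ref{P:lower} now gives $\liminf\Reg_T/\log^2T\geq K$.

For the upper bound, follow the policy of Proposition \ref{P:opening} until $N$ periods remain, and play optimally afterwards. We use Lemma \ref{L:W}(i) on $\Omega_F$ and Theorem \ref{T:JMZ} off $\bigcup_F\Omega_F$. This gives
\[
\Reg_T(B_T)\leq C\log T+\E\,\Reg_N(B_N)\leq C\log T+\sum_{F\in\cF}\E\big[W_N^F(B_N);\Omega_F\big].
\]
By Proposition \ref{P:track}, $\limsup\Reg_T/\log^2T\leq\sum_F\gamma_Fq_F(z_F)/8$. Letting $q_F(z_F)\to8K_F$ proves (i). If $K=0$, then every $K_F$ vanishes, and we can choose $z_F$ with $q_F(z_F)=0$. The same display then proves (ii). Part (iii) is contained in Lemma \ref{L:dual} below.
\end{proof}

\subsection{Lower bound at a fixed price}\label{SS:lower}
In this subsection $F\in\cF$ is fixed and $\lambda=\lambda_F$.

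\begin{lemma}\label{L:dual}
There are numbers $\alpha_\mu\geq0$, $\mu\in\cV$, with the following properties. Put
\[
e=\sum_\mu\alpha_\mu(\mu-\lambda),\qquad\rho=\sum_\mu\alpha_\mu|\mu-\lambda|_\Sigma,\qquad Q=\frac12\sum_{j\text{ marginal}}f_j(\theta_j)(a^j\cdot e)^2.
\]
Then $8K_F=\rho-Q$. As $h\downarrow0$, we have $\lambda-he\geq0$ and $\varphi(\lambda-he)-\varphi(\lambda)=(Q+o(1))h^2$. Moreover, $K_F>0$ if and only if $\supp\mu\subset\supp F$ for some $\mu\in\cV\setminus F$.
\end{lemma}

\begin{proof}
The program defining $8K_F$ is convex, has linear constraints and has a minimizer. So the safety constraints have Lagrange multipliers $\alpha_\mu\geq0$, and
\[
8K_F=\rho+\min_{(w,y)\text{ admissible}}\Big\{\sum_{j\text{ marginal}}\Big(\frac{w_j^2}{2f_j(\theta_j)}-w_j\,a^j\cdot e\Big)-e\cdot y\Big\}.
\]
For $i\notin\supp F$, finiteness of the minimum forces $e_i\leq0$, while $e_i=\sum_\mu\alpha_\mu\mu_i\geq0$. So $e$ vanishes off $\supp F$. Hence $e\cdot y=0$, and $\lambda-he\geq0$ for small $h$.

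By \eqref{E:Lambda}, $a^j\cdot e\leq0$ if $\theta_j=\rl_j$, $a^j\cdot e\geq0$ if $\theta_j=\ru_j$, and $a^j\cdot e=0$ if $\rl_j<\theta_j<\ru_j$. So $w_j=f_j(\theta_j)a^j\cdot e$ is admissible, and the minimum equals $-Q$. The same signs show that the thresholds $\theta_j-ha^j\cdot e$ stay in the supports for small $h$. As $s\cdot e=0$, we get $\varphi(\lambda-he)-\varphi(\lambda)=\E\,\ell(\lambda-he,x^\circ)=(Q+o(1))h^2$.

If $K_F>0$, then $\rho>0$, so $\alpha_\mu>0$ for some $\mu\notin F$. This $\mu$ vanishes off $\supp F$ because $e$ does. Conversely, suppose that $\mu\in\cV\setminus F$ and $\supp\mu\subset\supp F$. Then $(\mu-\lambda)\cdot y=0$ for every admissible $y$, while $|\mu-\lambda|_\Sigma>0$. So every safe vector requires $w\neq0$, and $K_F>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
We may assume $W_N^F(B)\leq\log^3N$. Run an optimal policy from $B_N=B$, without discarding. By \eqref{E:step}, Lemma \ref{L:W}(ii) and Jensen's inequality, for $2\leq n\leq N$ and $\mu\in\cV$,
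\[
\log^3N\geq\E W_n^F(B_n)\geq\E\big((\mu-\lambda)\cdot(S_n-\E D_n)\big)^+.
\]
Fix $\eta\in(0,1)$ and let $n\geq n_*:=\lceil\exp\sqrt{\log N}\,\rceil$. Suppose that $|\mu-\lambda|_\Sigma>0$ and $(\mu-\lambda)\cdot\E D_n\leq(1-\eta)|\mu-\lambda|_\Sigma m_n$. By Lemma \ref{L:tail} the right side is then at least $n^{\eta/3}$, which is impossible for large $N$. If $|\mu-\lambda|_\Sigma=0$, the display gives $(\mu-\lambda)\cdot\E D_n\geq-\log^3N$. Taking $e,\rho,Q$ from Lemma \ref{L:dual}, we conclude that for large $N$
\begin{equation}\label{E:stock}
e\cdot\E D_n\geq(\rho-C\eta)m_n,\qquad n_*\leq n\leq N.
\end{equation}

Next let $\chi(n)=m_n/(2n)$ and $h_n=\chi(\max\{n,n_*\})-\chi(N)$. We use the prices $\mu_n=\lambda-h_ne$, which are nonnegative for large $N$. In each period
\[
r_nx_n\leq(r_n-a_n\cdot\mu_n)^++\mu_n\cdot(b+D_n-D_{n-1}).
\]
Take expectations and sum by parts. Since $\mu_N=\lambda$ and $\mu_1\cdot D_0=\mu_1\cdot B_0\geq0$, we find
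\[
W_N^F(B)\geq\sum_{n=n_*}^{N-1}(h_n-h_{n+1})\,e\cdot\E D_n-\sum_{n=1}^N\big(\varphi(\mu_n)-\varphi(\lambda)\big).
\]
Both $(\chi(n)-\chi(n+1))m_n$ and $\chi(n)^2$ are asymptotic to $(\log n)/(4n)$, whose sum over $n_*\leq n<N$ is $(\frac18+o(1))\log^2N$. Also $n_*\chi(n_*)^2=o(\log N)$. By \eqref{E:stock} and Lemma \ref{L:dual},
\[
W_N^F(B)\geq\tfrac18\big(\rho-Q-C\eta-o(1)\big)\log^2N,
\]
uniformly in $B$. Since $\rho-Q=8K_F$ and $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Releasing the safety stock}

\begin{proof}[Proof of Proposition \ref{P:track}]
Choose $\eta>0$ such that $z+h$ is safe whenever $h\perp F-F$ and $|h|\leq2\eta$. Let $n_*=\lceil\exp\sqrt{\log N}\,\rceil$ and
\[
\Delta_n=m_n-m_{n-1}\geq\frac{m_n}{2n},\qquad Y_n=\frac{D_n-m_nz}{n},\qquad\delta_n=Y_n-Y_N.
\]
Counting down from $N$, let $\tau$ be the first $n$ with $|\delta_n|>\eta m_n/n$ or $n=n_*$. For $n>\tau$ we apply the control $u_n=\Delta_nz+Y_n$ at $F$. By (P1),
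\[
Y_{n-1}=Y_n-\frac{a_nx_n-\E[a_nx_n]}{n-1}.
\]
So $\delta_n$ is a martingale with increments $O(1/n)$. It is orthogonal to $F-F$ by (P3) and \eqref{E:generic}.

We check by induction that the control is allowed. For $n>\tau$ we have $|\delta_n|\leq2\eta\Delta_n$, so
\[
u_n=\Big(\Delta_n-\frac{|\delta_n|}{2\eta}\Big)z+\Big(\frac{|\delta_n|}{2\eta}z+\delta_n\Big)+Y_N
\]
is a sum of three elements of $\cN_F$. Since $|Y_N|\leq Cm_N/N\leq Cm_n/n$, we also have $|u_n|\leq Cm_n/n$ and $|D_n|\leq Cm_n$. For large $N$ the control is therefore small, and the capacity $nb+D_n$ suffices to apply it.

The same decomposition gives $\sqrt{q_F(u_n)}\leq\Delta_n\sqrt{q_F(z)}+C|\delta_n|+C|Y_N|$. We have $\sum_{n_*<n\leq N}\Delta_n^2=(\frac18+o(1))\log^2N$, while $\E\sum_{n>\tau}|\delta_n|^2$ and $N|Y_N|^2$ are $O(\log N)$. By Minkowski's inequality,
\begin{equation}\label{E:trackcost}
\Big(\E\sum_{n>\tau}q_F(u_n)\Big)^{1/2}\leq(1+o(1))\sqrt{q_F(z)/8}\,\log N+C\sqrt{\log N}.
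\end{equation}

At time $\tau$ we still have $|\delta_\tau|\leq2\eta m_\tau/\tau$. So $D_\tau/m_\tau=z+\tau\delta_\tau/m_\tau+\tau Y_N/m_\tau$ is safe and bounded, and Lemma \ref{L:W}(iii) gives $W_\tau^F(B_\tau)\leq C\log^2\tau$. The maximal form of Azuma's inequality gives $\PP(k<\tau\leq2k)\leq Ck^{-c}$ for $k\geq n_*$. Hence $\E\log^2\tau\leq\log^2n_*+C\leq C\log N$.

Play optimally after $\tau$. By \eqref{E:step} and (P2),
\[
W_N^F(B_N)\leq(1+o(1))\,\E\sum_{n>\tau}q_F(u_n)+\E W_\tau^F(B_\tau).
\]
Both assertions now follow from \eqref{E:trackcost}.
\end{proof}

\subsection{The opening phase}\label{SS:opening}
Before the hindsight price is known, we spend only those components of the surplus that are too large to be reversed.

\begin{proof}[Proof of Proposition \ref{P:opening}]
The cones $\cN_F$, over all faces $F$, form a complete polyhedral fan. Cut it by the coordinate hyperplanes and triangulate, to obtain a simplicial refinement with generators $\nu_1,\dots,\nu_p$. Expanding $z$ in the smallest cone of the refinement that contains it gives $z=\sum_kc_k(z)\nu_k$. The functions $c_k\geq0$ are Lipschitz, and linear on each cone of the refinement. Also
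\begin{equation}\label{E:fan}
z\in\cN_F\text{ and }c_k(z)>0\quad\Longrightarrow\quad\nu_k\in\cN_F.
\end{equation}

\emph{The policy.} Let $n_0=T$ and $n_{i+1}=\lceil n_i/2\rceil$, and let $A$ be a large constant. At time $n=n_i$ we stop if $D_n-m_nz_F\in\cN_F$ for some $F\in\cF$. This defines $\Omega_F$, and $F=F(D_n)$ is unique. We also stop if $n\leq T^{3/4}$. Otherwise we set
\[
U_i=\sum_k\big(c_k(D_n)-Am_n\big)^+\nu_k
\]
and apply the control $U_i/(n_i-n_{i+1})$ at the face $F(U_i)$ until time $n_{i+1}$. We say that $\nu_k$ is \emph{used} in this block if $c_k(D_n)>Am_n$. If the noise in (P1), summed from the start of the block, ever exceeds $C_0m_n$ in norm, we abort and stop at once. Let $N$ be the time at which we stop.

By Azuma's inequality we can fix $C_0$, independently of $A$, so that the event
\[
\Omega'=\{\text{no abort occurs and }|S_N|\leq C_0m_N\}
\]
has probability at least $1-T^{-2}$. Until an abort,
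\begin{equation}\label{E:block}
\Big|D_{n_{i+1}}-\sum_k\min\{c_k(D_{n_i}),Am_{n_i}\}\nu_k\Big|\leq C_0m_{n_i}.
\end{equation}
So $|D_n|\leq A_1m_n$ throughout, the controls are small, and the capacity suffices. This proves (i).

Since $m_{n_{i+1}}\leq\frac34m_{n_i}$, it also follows from \eqref{E:block} that, for $A$ large,
\begin{equation}\label{E:persist}
\text{once $\nu_k$ is used, $c_k(D_{n_i})>Am_{n_i}$ at every later time $n_i$ reached without an abort.}
\end{equation}

\emph{The number of blocks with a nonzero control.} For $n=n_i$ let $X_n=D_n+\sum_{i'<i}U_{i'}$. By \eqref{E:persist}, $X_n$ lies in the same cone of the refinement as $D_n$. So $c_k(X_n)=c_k(D_n)$ for generators not used before time $n$, and $c_k(X_n)\geq c_k(D_n)>Am_n$ for the others. By (P1), $X_n=X_n^\circ-M_n$, where $M$ is the martingale obtained by centering and summing the vectors $a(x-x^\circ)$. By (P3) its total variance is at most $Cm_T$. Doob's inequality shows that the event
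\[
\Omega''=\Omega'\cap\{\max_n|M_n|\leq T^{1/3}\}
\]
has probability at least $1-CT^{-1/7}$. Note that $T^{1/3}=o(m_n)$ for $n\geq T^{3/4}/2$. We claim that on $\Omega''$, at any time $n=n_i$ that is reached,
\begin{enumerate}[(a)]
\item if $U_i\neq0$, then $|X_n^\circ|\geq cm_n$;
\item if $\gap(X_n^\circ)\geq Am_n$, then we stop at $n$ on $\Omega_F$, where $F=F(X_n^\circ)$.
\end{enumerate}
Claim (a) holds because some $c_k(X_n)$ exceeds $Am_n$.

For (b), every generator used so far has $c_k(X_n^\circ)>0$, and so belongs to $\cN_F$ by \eqref{E:fan}. Thus $F\subset F(U_{i'})$ for all $i'<i$, and (P3) gives $M_n\perp F-F$. By \eqref{E:generic}, $X_n\in\cN_F$ and $(\mu-\lambda_F)\cdot X_n\geq Am_n/2$ for $\mu\in\cV\setminus F$. By \eqref{E:fan} again, all generators that appear in $D_n$ belong to $\cN_F$. Fix $\mu\in\cV\setminus F$. If $(\mu-\lambda_F)\cdot\nu_k>0$ for some used $\nu_k$, then $(\mu-\lambda_F)\cdot D_n\geq cAm_n$, with $c$ independent of $A$. Otherwise $(\mu-\lambda_F)\cdot D_n=(\mu-\lambda_F)\cdot X_n\geq Am_n/2$. For $A$ large we get $D_n-m_nz_F\in\cN_F$, which is (b).

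By (a), (b), Chebyshev's inequality and \eqref{E:anti}, block $i$ is played with $U_i\neq0$ with probability at most
\[
C\min\{T/m_{n_i}^2,\ m_{n_i}/\sqrt T\}+CT^{-1/7}.
\]
The numbers $m_{n_i}$ decrease geometrically and there are $O(\log T)$ blocks. So the expected number of such blocks is bounded.

\emph{Proof of (ii).} Claim (b) and \eqref{E:anti}, at the first $n_i\leq T^{3/4}$, give $\PP(\bigcup_F\Omega_F)\geq1-CT^{-1/9}$. If $\Lambda\in\cF$, then $\gamma_\Lambda=1$ and nothing remains to be shown. Otherwise, on $\Omega_F$ all used generators lie in $\cN_F$, by \eqref{E:fan} and \eqref{E:persist}. Hence $X_N-m_Nz_F\in\cN_F$, so $X_N\in\cN_F$ and $|X_N|\geq cm_N$. The variables $\max_n|X_n^\circ|/\sqrt T$ are tight. Therefore $N/T\to0$ and $(X_N-X_0^\circ)/\sqrt T\to0$ in probability. The central limit theorem for the closed set $\cN_F$ gives $\limsup\PP(\Omega_F)\leq\PP(\zeta+\xi\in\cN_F)$. The last probability is $\gamma_F$ by \eqref{E:generic}.

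\emph{Proof of (iii).} Choose $\lambda\in F(D_N-S_N)$, so that $\lambda$ minimizes $R_N(\cdot,B_N)$ over $\Lambda$. On $\Omega'$, \eqref{E:persist} gives $c_k(D_N-S_N)>0$ for every used generator, provided $A$ is large. By \eqref{E:fan}, $\lambda\in F(U_i)$ for every block. Let $\ell_n$ be the common value of $\ell_n(\cdot,x_n)$ on the face at which the control is applied in period $n$. Since $\OPT_T\leq R_T(\lambda,B_T)$, it follows from \eqref{E:step}, (P2) and Lemma \ref{L:hindsight} that on $\Omega'$
\[
\OPT_T(B_T)-\sum_{n>N}r_nx_n-\OPT_N(B_N)\leq\sum_{n>N}\ell_n+Z_N+C\log T.
\]
The conditional mean of $\sum\ell_n$ over block $i$ is at most $C|U_i|^2/n_i\leq C1_{\{U_i\neq0\}}\log T$. So the right side has mean $O(\log T)$. Off $\Omega'$ the left side is at most $CT$.
\end{proof}

\section{On the second order term for a single resource}\label{S:Airy}

With one resource the Bellman equation can be analyzed more precisely.

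\begin{condition}\label{C:single}
We have $d=1$, $\Lambda=[\lambda_-,\lambda_+]$ with $\lambda_-<\lambda_+$, and $\sigma^2:=\Sigma>0$. Each $f_j$ is H\"older continuous on $[\rl_j,\ru_j]$ with exponent $\alpha\in(0,1]$.
\end{condition}

Then $s=0$. Put $H_\pm=\sum_j(a^j)^2f_j(a^j\lambda_\pm)$, except that $H_-=\infty$ if $\lambda_-=0$. Both numbers are positive by \eqref{E:Lambda}. With $\Phi$ the standard normal distribution function, Definition \ref{D:K} reads
\[
K=\frac{\sigma^2}{16}\Big(\frac{\Phi(\zeta/\sigma)}{H_-}+\frac{\Phi(-\zeta/\sigma)}{H_+}\Big).
\]

\begin{theorem}\label{T:airy}
Assume Conditions \ref{C:model}, \ref{C:capacity} and \ref{C:single}. Let $-\omega$ be the largest zero of the Airy function $\mathrm{Ai}$. Then
\[
\Reg_T(B_T)=K\big(\log^2T+3\cdot2^{1/3}\,\omega\,(\log T)^{4/3}\big)+O(\log T\log\log T).
\]
\end{theorem}

Fix a positive endpoint $\lambda$ of $\Lambda$, with its constant $H$, and write $W_n(D)$ for $W_n^{\{\lambda\}}(nb+D)$. We use the variables $t=\log n$ and $z=\pm D/(\sigma\sqrt n)$, with the plus sign for $\lambda_-$ and the minus sign for $\lambda_+$. Set
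\[
\Theta(t)=\tfrac1{16}\big(t^2+3\cdot2^{1/3}\omega t^{4/3}\big),\qquad\text{so that}\qquad\Theta'(t)=\frac t8+\frac\omega2\Big(\frac t4\Big)^{1/3}.
\]

\begin{proposition}\label{P:airy}
There are constants $A$ and $C$, common to both endpoints, such that for large $n$:
\begin{enumerate}[(i)]
\item $W_n(D)\geq\sigma^2H^{-1}\Theta(t)-Ct\log t$ for every $D\geq-nb$;
\item $W_n(D)\leq\sigma^2H^{-1}\Theta(t)+Ct\log t$ if $0\leq z-\beta_A(t)\leq1/t$, where $\beta_A(t)=\sqrt t+A(\log t)/\sqrt t$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:airy}]
In \eqref{E:reduction}, the Berry--Esseen theorem gives $\PP(E_F)=\gamma_F+O(1/\log T)$. Also $\Theta(\log n)=\Theta(\log T)+O(\log T\log\log T)$. So the lower bound follows from Proposition \ref{P:airy}(i).

For the upper bound, follow $x^\circ$, so that $D_n=X_n^\circ$. Stop at the first time $N$ at which $|D_N|\geq\sigma\sqrt N\beta_A(\log N)$ or $N\leq\sqrt T$. No loss is incurred at any price in $\Lambda$. By \eqref{E:step} and Lemma \ref{L:hindsight},
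\[
\Reg_T(B_T)\leq C\log T+\E\,\Reg_N(B_N).
\]
By \eqref{E:anti}, the probability that neither barrier is reached is $O(T^{-1/5})$, and in that case we use Theorem \ref{T:JMZ}. Once a barrier is reached, Chernoff's bound shows that $X_0^\circ=D_N-S_N$ has the sign of $D_N$ with probability $1-O(T^{-1/5})$. So the upper and lower barriers are reached with probabilities $\Phi(\pm\zeta/\sigma)+O(T^{-1/5})$.

The overshoot in $z$ is $O(N^{-1/2})$, so Lemma \ref{L:W}(i) and Proposition \ref{P:airy}(ii) bound $\Reg_N(B_N)$ as required. The only case not covered is the upper barrier when $\lambda_-=0$. There we accept every request that fits. This rejects at most $C(1+(S_N-D_N)^+)$ requests, so $\Reg_N(B_N)\leq C$ by Lemma \ref{L:tail}.
\end{proof}

\subsection{A comparison principle}
For a smooth function $G(t,z)$ define
\[
\cR G=-G_t+\frac z2G_z-\frac12(G_z^+)^2+\frac12G_{zz}.
\]
We work on a strip $\beta_{A'}(t)\leq z\leq t$, where $A'\in\R$ is fixed. Its \emph{collar} consists of the points within $1/t$ of either end.

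\begin{lemma}\label{L:comparison}
Suppose that, for large $t$, the function $G$ and its derivatives up to order three are bounded on the strip by a power of $t$. Put $U_n(D)=\sigma^2H^{-1}G(t,z)$. Suppose that, for large $t$, $\cR G\geq1$ on the strip and $W_n\geq U_n$ on the collar. Then $W_n\geq U_n-C$ on the strip for large $n$. If instead $\cR G\leq-1$ on the strip and $W_n\leq U_n$ on the collar, then $W_n\leq U_n+C$.
\end{lemma}

\begin{proof}
We treat $\lambda=\lambda_-$. The other case is its mirror image. On the strip every request fits when $n$ is large. So the Bellman equation reads $W_n=\cT W_{n-1}$, where
\[
\cT U(D)=\min_x\E\big[\ell(\lambda,x)+U(D+b-ax)\big]
\]
and the minimum is over decision rules. The operator $\cT$ is monotone and commutes with the addition of constants.

Suppose that $|U^{(k)}|\leq\epsilon^k$ for $k=1,2,3$ within distance $b+\max_ja^j$ of $D$, where $\epsilon$ is small. The minimizing rule differs from $x^\circ$ only if $|r-a\lambda|\leq C\epsilon$. The same holds for the rule $1_{\{r>a(\lambda-U'(D))\}}$. For all such rules, $\E(b-ax)^2=\sigma^2+O(\epsilon)$. Moreover, for small $h$,
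\[
\min_x\E\big[\ell(\lambda,x)+h(b-ax)\big]=\varphi(\lambda)-\varphi(\lambda-h)=-\tfrac12H(h^+)^2+O(|h|^{2+\alpha}),
\]
and the minimum is attained by $1_{\{r>a(\lambda-h)\}}$. Taylor's formula therefore gives
\[
\cT U=U-\tfrac12H\big((U')^+\big)^2+\tfrac12\sigma^2U''+O(\epsilon^{2+\alpha}).
\]
Apply this to $U_{n-1}$, with $\epsilon$ equal to $n^{-1/2}$ times a power of $t$. At points of the strip outside the collar,
\[
\cT U_{n-1}-U_n=\frac{\sigma^2}{Hn}\big(\cR G+O(n^{-\alpha/3})\big).
\]
From such a point one step leads into the strip at time $n-1$. The claim follows by induction on $n$, starting from a large fixed time, at which the constant $C$ is chosen.
\end{proof}

\subsection{Construction of the subsolution and the supersolution}
Let $\Psi(v)=\mathrm{Ai}(v-\omega)$ and $p=\Psi'/\Psi$ on $(0,\infty)$. We use the following standard properties of the Airy function. We have $0<\Psi<1$ and $\Psi''=(v-\omega)\Psi$. As $v\downarrow0$, $vp(v)\to1$. Finally, $p>0$ on $(0,1]$, and for an absolute constant $C_p$,
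\begin{equation}\label{E:p}
-C_p\sqrt v\leq p(v)\leq C_p/v,\qquad v>0.
\end{equation}
We also use that, if $G=z^2/4+E$, then
\begin{equation}\label{E:square}
\frac z2G_z-\frac12G_z^2+\frac12G_{zz}=\frac{z^2}8+\frac14-\frac12E_z^2+\frac12E_{zz}.
\end{equation}
Given $\beta=\beta_{A'}$, write $y=z-\beta$ and $\kappa=(\beta/2)^{1/3}$. Then $\beta'=O(t^{-1/2})$, $\kappa'/\kappa=O(1/t)$, and
\begin{equation}\label{E:rate}
\frac{\beta^2}8+\frac{\omega\kappa^2}2=\Theta'(t)+O(\log t).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:airy}(i)]
Take $\beta=\beta_{-6}$. On the strip $\beta_{-5}(t)\leq z\leq t$ set
\[
G=\Theta(t)-C_1t\log t+\frac{z^2}4-\log\Psi(\kappa y).
\]
Since $(G_z^+)^2\leq G_z^2$, equation \eqref{E:square} and the Airy equation give
\[
\cR G\geq-G_t+\frac{z^2}8-\frac{\kappa^2}2(\kappa y-\omega)=-G_t+\frac{\beta^2}8+\frac{\omega\kappa^2}2+\frac{y^2}8.
\]
On the strip $y\geq t^{-1/2}$, so \eqref{E:p} gives
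\[
|\partial_t\log\Psi(\kappa y)|=|p(\kappa y)(\kappa'y-\kappa\beta')|\leq C(1+y^{3/2})\leq C+y^2/8.
\]
By \eqref{E:rate}, $\cR G\geq1$ if $C_1$ is large.

For $z\leq\beta_{-5}(t)+1/t$, Lemmas \ref{L:W}(ii) and \ref{L:tail} give $W_n\geq ct^4$. On the lower collar $G=O(t^2)$.

For $z\geq t-1/t$ we use $V_n\leq\E R_n(\mu,\cdot)$, that is, $W_n\geq(\lambda-\mu)D-n(\varphi(\mu)-\varphi(\lambda))$, with $\mu=\lambda\mp\sigma t/(H\sqrt n)$. This gives $W_n\geq\sigma^2H^{-1}(t^2/2-2)$. On the upper collar $G=5t^2/16+O(t^{7/4})$.

So Lemma \ref{L:comparison} applies. Since $G\geq\Theta-C_1t\log t$, it proves (i) on the strip. Off the strip, (i) follows from the two lower bounds just obtained.
\end{proof}

The subsolution is singular at $y=0$, and near that point it asks for a control of a sign that is not available. For the supersolution we smooth the singularity and add a penalty.

\begin{proof}[Proof of Proposition \ref{P:airy}(ii)]
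Put $\delta=4C_p/\sqrt t$, $A=64C_p$, $\beta=\beta_A$ and $g=\delta\log(1+e^{y/\delta})$. We work on the strip $\sqrt t\leq z\leq t$, where $y/\delta\geq-16\log t$. For a constant $\theta\geq1$, let $G=G^1+G^2$ with
\[
G^1=\Theta(t)+C_1t\log t+\frac{z^2}4+\theta y^2-\log\psi,\qquad\psi=\Psi(\kappa g),\qquad G^2=t^{-1}e^{-y/(4\delta)}.
\]
By Lemma \ref{L:W}(iii), $W_n\leq Ct^2$ on the strip. On the lower collar $G\geq G^2\geq ct^3$, and on the upper collar $G\geq\theta t^2/4$. We fix $\theta$ so large that $W_n\leq U_n$ on the collar. It remains to prove $\cR G\leq-1$. Constants below may depend on $\theta$, but not on $C_1$.

Let $P=\psi_z/\psi=\kappa p(\kappa g)g_y$. We have $g\geq y$, $0<g_y<1$ and $g_y/g\leq1/\delta$. For $y\leq0$ we also have $g_y/g\geq1/(2\delta)$ and $\kappa g=o(1)$. For large $t$ it follows that
\begin{equation}\label{E:P}
P\leq\frac{\sqrt t}4,\qquad yP\leq C_p,\qquad P\geq\frac1{3\delta}\ \text{ if }y\leq0,\qquad|P|\leq\frac C\delta\Big(1+\frac y\delta\Big)\ \text{ if }y>0.
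\end{equation}
In particular $G^1_z=z/2+2\theta y-P\geq0$. By concavity of $h\mapsto-(h^+)^2/2$,
\[
\cR G\leq\cR G^1+\mathcal AG^2,\qquad\mathcal A=-\partial_t+(P-2\theta y)\partial_z+\tfrac12\partial_z^2.
\]

We first bound $\mathcal AG^2$. We have $|\partial_t\log G^2|\leq C(1+|y|/(\delta t))$. For $y\leq0$, \eqref{E:P} gives
\[
\frac{\mathcal AG^2}{G^2}\leq C-\frac1{12\delta^2}+\frac1{32\delta^2}\leq0.
\]
For $y>0$ it gives $|\mathcal AG^2|\leq Ct^{-1}\delta^{-2}(1+y/\delta)e^{-y/(4\delta)}\leq C$.

Next, by \eqref{E:square},
\begin{gather*}
\cR G^1=-G^1_t+\frac{z^2}8+\frac14+\theta-2\theta^2y^2+2\theta yP-\frac{\psi_{zz}}{2\psi},\\
-\frac{\psi_{zz}}{2\psi}=g_y^2\Big(\frac{\omega\kappa^2}2-\frac{\beta g}4\Big)-\frac\kappa2p(\kappa g)g_{yy}.
\end{gather*}
The last term is nonpositive if $\kappa g\leq1$. Otherwise $y/\delta\geq ct^{1/3}$, and the term is $o(1)$ because $g_{yy}\leq\delta^{-1}e^{-y/\delta}$. Also $y-g_y^2g\leq2y^+e^{-y/\delta}\leq\delta$, and $\beta\delta\leq C$. Hence
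\[
\cR G^1\leq-G^1_t+\frac{\beta^2}8+\frac{\omega\kappa^2}2+\frac{y^2}8-2\theta^2y^2+C.
\]

Finally, $|\partial_\delta g|\leq C(g/\delta)\log t$ on the strip, and $|\delta'|\leq\delta/t$. Therefore
\[
\partial_t\log\psi=-\beta'P+O\Big(\frac{\log t}t\,\kappa g\,|p(\kappa g)|\Big)=O(1+|y|^{3/2}),
\]
by \eqref{E:p} and the first bound in \eqref{E:P}. So $G^1_t\geq\Theta'+C_1\log t-y^2-C$. By \eqref{E:rate}, $\cR G\leq-C_1\log t+O(\log t)$, which is at most $-1$ if $C_1$ is large.

Lemma \ref{L:comparison} gives $W_n\leq U_n+C$. For $0\leq y\leq1/t$ we have $G=\Theta(t)+O(t\log t)$, and (ii) follows.
\end{proof}

\section{Examples}\label{S:Examples}

\subsection{Example 1: The multi-secretary problem with a gap}
Let the values be uniform on $[0,\frac14]\cup[\frac34,1]$ and let $B_T=\lfloor T/2\rfloor$. This is an example from \cite{BKK}, and it belongs to the family treated in \cite{Zhang}. Here $\Lambda=[\frac14,\frac34]$, $\sigma^2=\frac14$ and $H_\pm=2$. Theorem \ref{T:airy} gives
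\[
\Reg_T=\frac{\log^2T+3\cdot2^{1/3}\omega(\log T)^{4/3}}{128}+O(\log T\log\log T),\qquad3\cdot2^{1/3}\omega\approx8.84.
\]

\subsection{Example 2: Capacity close to expected demand}
In each period a customer arrives with probability $\pi\in(0,1)$, asks for one unit, and offers a reward uniform on $[l,l+1]$, where $l>0$. An empty period is a type with $a^j=0$. Let $B_T=\pi T+\zeta\sqrt T$. Then $\Lambda=[0,l]$, $\sigma^2=\pi(1-\pi)$ and $H_+=\pi$, so
\[
K=\frac{1-\pi}{16}\,\Phi\Big(-\frac{\zeta}{\sqrt{\pi(1-\pi)}}\Big).
\]
A square-root capacity buffer lowers the constant, but the regret remains of order $\log^2T$.

\subsection{Example 3: A network with two legs}\label{SS:network}
Take $d=2$, $b=(\frac12,\frac12)$ and three equally likely types. The first consumes $(1,1)$ and has a reward uniform on $[0,2]$. The other two consume $(1,0)$ and $(0,1)$ and have rewards uniform on $[l,3]$, where $\frac12<l<3$. Then $\Sigma$ is invertible and
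\[
\Lambda=\{\mu\geq0:\ \mu_1+\mu_2=1,\ \mu_1\leq l,\ \mu_2\leq l\}.
\]
The dual price is never unique, and $|(-1,1)|_\Sigma^2=\frac23$.

If $l<1$, both vertices have full support. At the vertex $(l,1-l)$ the safety constraint is $-w_2\geq\sqrt{2/3}$, and $f_2=1/(3(3-l))$. By symmetry,
\[
\Reg_T\sim\frac{3-l}8\log^2T.
\]
If $l\geq1$, the vertices are $(1,0)$ and $(0,1)$. Their supports are not nested, so $\Reg_T=O(\log T)$. In this case the safety stock is held, at no cost, in the leg whose price is zero.

\appendix
\section{Two auxiliary lemmas}\label{S:Appendix}

\begin{lemma}\label{L:tail}
Let $\varsigma_n$ be a sum of $n$ independent copies of a bounded centered random variable with variance $\sigma^2>0$. For large $n$ and $1\leq z\leq2\sqrt{\log n}$,
\[
c\sqrt n\,z^{-2}e^{-z^2/2}\leq\E(\varsigma_n-\sigma\sqrt n\,z)^+\leq C\sqrt n\,e^{-z^2/2}.
\]
\end{lemma}

\begin{proof}
Cram\'er's moderate deviations theorem \cite[Chapter VIII]{Petrov} states that $\PP(\varsigma_n>\sigma\sqrt n\,v)=(1+o(1))(1-\Phi(v))$, uniformly for $0\leq v=o(n^{1/6})$. The expectation is at least $(\sigma\sqrt n/z)\,\PP(\varsigma_n>\sigma\sqrt n(z+1/z))$, which gives the lower bound. For the upper bound use $v^+\leq h^{-1}e^{hv}$ with $h=z/(\sigma\sqrt n)$, together with $\log\E e^{h\varsigma_n}\leq n(\sigma^2h^2/2+Ch^3)$.
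\end{proof}

\begin{lemma}\label{L:lipschitz}
Under Condition \ref{C:model}, $|\Reg_T(B)-\Reg_T(B')|\leq C(1+|B-B'|)$ for all $B,B'\geq0$.
\end{lemma}

\begin{proof}
The hindsight value is Lipschitz in $B$ because its dual has a minimizer in a fixed box. For the online value, start with capacity $B$ and simulate an optimal policy for $B'$. Accept whenever the simulated policy accepts and the request fits. When resource $i$ first blocks a request, the simulated policy has at most $C+|B-B'|$ of that resource left. From then on it accepts at most $C(1+|B-B'|)$ requests that use resource $i$. Summing over $i$ gives $V_T(B)\geq V_T(B')-C(1+|B-B'|)$.
\end{proof}

\end{document}
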